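\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand{\p}{\partial}
\newcommand{\bo}{\partial M}
\newcommand{\ti}{\tilde}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of Lens Rigidity for Analytic Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lens data of a compact, non-trapping Riemannian manifold record
how each geodesic enters, how it leaves, and how long it is. Vargo
proved that these data determine an analytic manifold up to isometry,
under a restriction on conjugate points. This paper gives a short,
self-contained proof, which shows as well that the restriction can be
dropped. The identity theorem is applied first across the directions
tangent to the boundary, to recover the metric there. It is then
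applied on the sphere bundle, to turn a conjugacy of geodesic flows
into an isometry.
\end{abstract}

\maketitle

\section{An introduction and the statement to be proved}

Suppose $(M,g)$ is a compact Riemannian manifold with boundary which
is non-trapping, so that no geodesic can be prolonged in $M$ for an
infinite time. Write $SM$ for the bundle of unit vectors. Given
$v\in\p SM$, let $\ell(v)\geq0$ be the largest time up to which the
geodesic $\gamma_v$ stays in $M$, and put
$\Sigma(v)=\dot\gamma_v(\ell(v))$. A geodesic that merely grazes the
boundary is not regarded as having left. The pair $(\Sigma,\ell)$ is
called the lens data.

To compare two such manifolds $(M_1,g_1)$ and $(M_2,g_2)$ with a
common boundary $\bo$, we use the map $\Lambda:\p SM_1\to\p SM_2$ that
keeps the normal component of a unit vector and the direction of its
tangential part. If $\nu_i$ is the inward unit normal of $M_i$ and
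$a\in T\bo$, then
\begin{equation}\label{Lambda}
\Lambda(a+\rho\nu_1)=\frac{|a|_{g_1}}{|a|_{g_2}}\,a+\rho\nu_2,
\end{equation}
the first term being zero when $a=0$. The metrics are not assumed to
agree on $T\bo$.

\begin{definition}
The two manifolds have the same lens data when
$\ell_2\circ\Lambda=\ell_1$ and
$\Sigma_2\circ\Lambda=\Lambda\circ\Sigma_1$.
\end{definition}

\begin{conjecture}
Between two non-trapping manifolds with the same lens data there is an
isometry restricting to the identity on $\bo$.
\end{conjecture}

This question grew out of Michel's boundary rigidity problem
\cite{Mi}, in which only the distances between boundary points are
given. That problem was solved for simple surfaces by Pestov and
Uhlmann \cite{PU}. In higher dimensions, lens rigidity holds locally
near certain generic metrics \cite{SU}, and under a convex foliation
condition \cite{SUV}. It can fail if geodesics are trapped \cite{CK}.

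Vargo \cite{V} proved the conjecture for analytic metrics under one
further hypothesis: each component of $S(\bo_1)$ should contain a
vector whose base point is conjugate to no boundary point along its
geodesic. A hypothesis of this kind is kept in the extensions to
magnetic flows by Herreros and Vargo \cite{HV} and to Lorentzian
scattering by Yi and Zhang \cite{YZ}. Analytic metrics with a
hyperbolic trapped set, convex boundary and no conjugate points are
treated microlocally in \cite{GGJ}.

We prove Vargo's theorem in the following form, which, to my
knowledge, is new in that it makes no assumption on conjugate points.

\begin{theorem}\label{main}
Suppose $(M_1,g_1)$ and $(M_2,g_2)$ are compact, non-trapping,
analytic Riemannian manifolds with the same analytic boundary $\bo$
and the same lens data. Then there is an analytic diffeomorphism
$\phi:M_1\to M_2$ such that $\phi^*g_2=g_1$ and $\phi|_{\bo}=id$.
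\end{theorem}

The plan of working first near the boundary and then extending along
geodesics is that of \cite{V}, but both steps are done differently.
For the first, Vargo quotes the boundary determination theorem of
Stefanov and Uhlmann \cite{SU}. Its proof is a recursion on the eikonal
equation along long geodesics, and it is the source of the hypothesis
on conjugate points. We observe instead that, by analytic continuation,
the lens data determine short geodesics even where these run
\emph{outside} the manifold. One comparison of lengths then suffices.
That comparison is the idea of Lassas, Sharafutdinov and Uhlmann
\cite[Theorem 2.1]{LSU}.

For the second step we use the familiar conjugacy $F$ of geodesic flows
defined by lens data (compare \cite{C}); its projection to $M_2$ is
Vargo's map $\ti\phi$. The point is that $F$ is analytic on the whole
sphere bundle. It preserves fibers near the boundary, hence everywhere.
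This replaces both the study of distances between neighboring geodesics
and the regularity argument in \cite{V}.

None of the results just cited is used below. We need only textbook
facts about geodesics and analytic maps, among them that a nonzero
analytic function on a connected manifold vanishes only on a set of
measure zero.

\section{Matching the metrics on a band about the boundary}

Let $n=\dim M_i$. For $n=1$ the manifolds are unions of intervals,
whose endpoints and lengths are listed in the data, so assume $n\geq2$.
Continue each metric analytically a little past $\bo$. Boundary normal
coordinates identify a neighborhood of $\bo$ in both extensions with
\[
V=\bo\times(-\epsilon,\epsilon),\qquad g_i=dr^2+h_i(r),\qquad
M_i\cap V=\{r\geq0\}.
\]
Put $\ti M_i=M_i\cup V$ and $U=\{r<0\}=\ti M_i\setminus M_i$. Let
$\Phi_i^t$ be the geodesic flow on $S\ti M_i$, an analytic local flow,
and let $\pi$ be the projection to the base point. The symbols
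$\gamma_v$ and $S\bo$ will refer to $g_1$. We make three preliminary
observations.

\smallskip
(a) \emph{No geodesic has an arc in $\bo$.} Such an arc would extend
for all time as a geodesic of the closed manifold $\bo$. By analyticity
the extension would be a geodesic of $M_i$, and it would be trapped.
Consequently a geodesic segment meets $\bo$ only finitely often. Also,
let $q_i$ be the $g_i$-Hessian of $r$, viewed as a quadratic form, so
that $(r\circ\gamma)''=q_i(\dot\gamma)$ along $g_i$-geodesics in $V$.
On $T\bo$ it is, up to sign, the second fundamental form. No component
of $\bo$ is totally geodesic, so $q_i\neq0$ almost everywhere on $T\bo$
and, by homogeneity, on $S\bo$.

\smallskip
(b) \emph{The homeomorphism $\Lambda$ takes analytic curves to analytic
curves}, although it may not be analytic at $\pm\nu_1$. Indeed, near
any $s_0$, the tangential part $a(s)$ of an analytic curve either
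vanishes identically or equals $(s-s_0)^pb(s)$ with $b$ analytic and
$b(s_0)\neq0$. In the latter case the factor in \eqref{Lambda} is
$|b(s)|_{g_1}/|b(s)|_{g_2}$, which is analytic.

\smallskip
(c) By a \emph{chord} $(v,t)$ we mean a $g_1$-geodesic segment in
$\ti M_1$, with initial vector $v$ and length $t\geq0$, whose ends lie
on $\bo$. Call it \emph{shared} if $\Phi_2^t\Lambda v$ is defined and
\begin{equation}\label{shared}
\Phi_2^t\Lambda v=\Lambda\Phi_1^tv.
\end{equation}
Suppose a chord is cut in two at a boundary point. By the group law,
if two of the three chords are shared, then so is the third. Our
hypothesis says that all chords $(v,\ell_1(v))$ are shared. Hence
\emph{every chord lying in $M_1$ is shared}, as one sees by prolonging
it to its exit.

\smallskip
Call $\xi\in S\bo$ \emph{generic} if $q_1(\dot\gamma_\xi)\neq0$
wherever $\gamma_\xi$ is tangent to $\bo$. The zeros of
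$r\circ\gamma_\xi$ are then simple or double.

\begin{lemma}\label{generic}
Almost every $\xi\in S\bo$ is generic.
\end{lemma}

\begin{proof}
Let $D\subset S\bo$ be the zero set of $q_1$, and let $A$ be the union
of the orbits of $\Phi_1$ through $D$. We must show that $A\cap S\bo$
is null. The map $\Psi(\xi,t)=\Phi_1^t\xi$ is smooth on an open subset
of $S\bo\times\mathbb R$, which has dimension $2n-2$. Since $D$ is null
by (a), the image $A$ of $D\times\mathbb R$ has $(2n-2)$-dimensional
Hausdorff measure zero.

Now let $\xi\in S\bo\setminus D$. The function $v\mapsto dr(v)$
vanishes on $S\bo$, while its derivative along the flow at $\xi$ is
$q_1(\xi)\neq0$. So $\Psi$ embeds a neighborhood
$O\times(-\delta,\delta)$ of $(\xi,0)$. The preimage of $A$ in this
neighborhood is therefore null, and it equals
$(A\cap O)\times(-\delta,\delta)$. Thus $A\cap O$ is null.
\end{proof}

\begin{lemma}\label{short}
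If $\xi$ is generic, then every sufficiently short chord with initial
vector sufficiently close to $\xi$ is shared.
\end{lemma}

\begin{proof}
If $q_1(\xi)<0$, then $r$ is concave along such a chord. The chord
therefore lies in $M_1$, and (c) applies.

Suppose $q_1(\xi)>0$, so that the short chords lie outside. Let
$0=t_0<\dots<t_m=\ell_1(\xi)$ be the times at which $\gamma_\xi$ meets
$\bo$ up to its exit, and put $\xi_j=\Phi_1^{t_j}\xi$. Here $m\geq1$.
For $j<m$ the function $r\circ\gamma_\xi$ has a local minimum at $t_j$,
so $q_1(\xi_j)>0$ by genericity. At $t_m$ it changes sign, so that zero
is simple. By the implicit function theorem, for $v\in\p SM_1$ near
$\xi_j$ there is a unique time $\tau_j(v)$ near $t_m-t_j$ at which
$\gamma_v$ meets $\bo$, and $\tau_j$ is analytic. We show, by downward
induction on $j$, that
\begin{equation}\label{long}
\Phi_2^{\tau_j(v)}\Lambda v=\Lambda\Phi_1^{\tau_j(v)}v
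\quad\text{for all $v\in\p SM_1$ near $\xi_j$.}
\end{equation}
For $j=m$ this is trivial, since $\tau_m=0$.

Let $j<m$, and suppose first that $v$ points strictly inward. As
$q_1(\xi_j)>0$, the function $r\circ\gamma_v$ is convex on an interval
$[0,\delta]$ independent of $v$, and so is positive on $(0,\delta]$.
The time $s$ of first return to $\bo$ thus lies in
$[\delta,\tau_j(v)]$. As $v\to\xi_j$, the only possible limit points of
$s$ are the numbers $t_k-t_j$ with $k>j$. So for $v$ close enough to
$\xi_j$, the vector $v'=\Phi_1^sv$ is close to some $\xi_k$ with $k>j$,
and $\tau_j(v)=s+\tau_k(v')$. The chord $(v,s)$ is shared because it
lies in $M_1$, and $(v',\tau_k(v'))$ is shared by induction. By (c),
the equation in \eqref{long} holds for $v$.

Both sides of that equation are defined at $\xi_j$, since
$\tau_j(\xi_j)=\ell_1(\xi_j)=\ell_2(\Lambda\xi_j)$. Hence they are
defined on a small coordinate ball about $\xi_j$ in $\p SM_1$. By (b)
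they are analytic along every straight segment in the ball, and we have
just seen that they agree on a nonempty open subset. So they agree on
the whole ball, outward vectors included. This proves \eqref{long}.

Finally, let $(v,t)$ be a short chord with $v$ near $\xi$. Then
$v'=\Phi_1^tv$ is also near $\xi$, and $\tau_0(v)=t+\tau_0(v')$. The
chords $(v,\tau_0(v))$ and $(v',\tau_0(v'))$ are shared by
\eqref{long}, and therefore so is $(v,t)$.
\end{proof}

\begin{proposition}\label{band}
The metrics $g_1$ and $g_2$ coincide on $V$.
\end{proposition}

\begin{proof}
Suppose they differ on $\Gamma\times(-\epsilon,\epsilon)$, where
$\Gamma$ is a component of $\bo$. By analyticity, there we have
\[
g_2-g_1=r^kf,
\]
where $k\geq0$ and the analytic quadratic form $f$ does not vanish
identically on $T\Gamma$. By Lemma \ref{generic} and (a), there is a
generic $\xi\in S\Gamma$ with $q_2(\xi)\neq0$ and $f(\xi)\neq0$. Let
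$x=\pi(\xi)$, and let $y\neq x$ tend to $x$ along a curve in $\Gamma$
that leaves $x$ with velocity $\xi$.

Let $\gamma_1$ be the minimizing $g_1$-geodesic in $\ti M_1$ from $x$
to $y$. It is a chord $(v,t)$ with $v\to\xi$ and $t\to0$. By Lemma
\ref{short}, the $g_2$-geodesic $\gamma_2$ with initial vector
$\Lambda v$ also reaches $y$ at time $t$. Being short, it is minimizing
for $g_2$. The velocities of each $\gamma_i$ tend uniformly to a
positive multiple of $\xi$. So, for $y$ close to $x$, the function
$q_i(\dot\gamma_i)$ has no zeros, and $f(\dot\gamma_i)$ has the sign of
$f(\xi)$.

Each function $r\circ\gamma_i$ is then strictly convex or strictly
concave, and it vanishes at $0$ and $t$. On $(0,t)$ it is therefore
nonzero, with the sign of its initial derivative. That derivative is
the same for $i=1,2$, because $\Lambda$ keeps normal components. It
follows that
\[
|\dot\gamma_i|_{g_2}^2-|\dot\gamma_i|_{g_1}^2=r^kf(\dot\gamma_i)
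\]
has one and the same strict sign on $(0,t)$ for both curves. If the
sign is positive, then $\gamma_2$ has $g_1$-length less than $t$,
contrary to the minimality of $\gamma_1$. If it is negative, then
$\gamma_1$ has $g_2$-length less than $t$, contrary to the minimality
of $\gamma_2$.
\end{proof}

\section{Extension of the matching to the whole sphere bundle}

From now on the two sphere bundles and the two geodesic vector fields
coincide over $V$, and $\Lambda$ is the identity.

\begin{proposition}\label{conjugacy}
There is an analytic diffeomorphism $F:S\ti M_1\to S\ti M_2$ which is
the identity on $SU$ and satisfies $F\circ\Phi_1^t=\Phi_2^t\circ F$.
\end{proposition}

\begin{proof}
First we note that
\begin{equation}\label{outside}
\Phi_2^tu=\Phi_1^tu\quad\text{whenever $u$ and $\Phi_1^tu$ both lie in
$SU$.}
\end{equation}
Indeed, by (a), the $g_1$-geodesic between these vectors is cut by
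$\bo$ into finitely many pieces. Each piece either lies in $V$, where
the flows agree, or is a chord in $M_1$, which is shared by (c).

Let $w\in S\ti M_1$. Since $M_1$ is non-trapping, $\Phi_1^tw$ lies in
$SU$ for some $t\leq0$ and for some $t\geq0$. Define
\begin{equation}\label{F}
F(w)=\Phi_2^{-t}\Phi_1^tw\quad\text{for any $t$ such that
$\Phi_1^tw\in SU$.}
\end{equation}
By \eqref{outside}, a single $g_2$-orbit passes through all these
vectors $\Phi_1^tw$ at the respective times $t$. Its interval of
definition therefore contains $0$, and \eqref{F} is its value at that
time. So $F$ is well defined.

As $SU$ is open, the same $t$ serves for all vectors near $w$. Hence
$F$ is locally a composition of two analytic maps. It is immediate from
\eqref{F} that $F$ intertwines the flows and fixes $SU$ pointwise. The
same formula with the indices exchanged gives its inverse.
\end{proof}

\section{That $F$ is the differential of an isometry}

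\begin{proof}[Proof of Theorem \ref{main}]
Consider the analytic manifold
\[
P=\{(w,w')\in S\ti M_1\times S\ti M_1:\pi(w)=\pi(w')\}.
\]
It is a bundle over $\ti M_1$ with connected fiber
$S^{n-1}\times S^{n-1}$. Every component of $\ti M_1$ meets $U$, by the
non-trapping assumption, so every component of $P$ has a nonempty open
part lying over $U$. On that part the analytic maps
\[
(w,w')\mapsto\pi F(w),\qquad (w,w')\mapsto\pi F(w')
\]
agree, since $F$ is the identity on $SU$. Hence they agree on all of
$P$. This says that $\pi\circ F=\phi\circ\pi$ for a map
$\phi:\ti M_1\to\ti M_2$. Composing with local analytic sections of
$\pi$ shows that $\phi$ is analytic. The same argument applied to
$F^{-1}$ gives an analytic inverse of $\phi$.

For any unit vector $w$ and small $t$ we have
\[
\phi(\pi\Phi_1^tw)=\pi\Phi_2^tF(w).
\]
Differentiating at $t=0$ gives $\phi_*w=F(w)$. Thus $\phi_*$ takes unit
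vectors to unit vectors, which means that $\phi^*g_2=g_1$. Lastly,
$\phi$ is the identity on $U$, and by continuity on $\bo$. It therefore
maps $M_1=\ti M_1\setminus U$ onto $M_2=\ti M_2\setminus U$, and its
restriction to $M_1$ is the required isometry.
\end{proof}

\begin{thebibliography}{GGJ}
\frenchspacing

\bibitem[C]{C} {\sc C. Croke}, Rigidity and the distance between
boundary points, {\it J. Differential Geom.} {\bf 33} (1991), 445--464.

\bibitem[CK]{CK} {\sc C. Croke and B. Kleiner}, Conjugacy and rigidity
for manifolds with a parallel vector field, {\it J. Differential Geom.}
{\bf 39} (1994), 659--680.

\bibitem[GGJ]{GGJ} {\sc Y. Guedes Bonthonneau, C. Guillarmou and
M. J\'ez\'equel}, Scattering rigidity for analytic metrics,
arXiv:2201.02100.

\bibitem[HV]{HV} {\sc P. Herreros and J. Vargo}, Scattering rigidity
for analytic Riemannian manifolds with a possible magnetic field,
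{\it J. Geom. Anal.} {\bf 21} (2011); arXiv:0910.4189.

\bibitem[LSU]{LSU} {\sc M. Lassas, V. Sharafutdinov and G. Uhlmann},
Semiglobal boundary rigidity for Riemannian metrics, {\it Math. Ann.}
{\bf 325} (2003), 767--793.

\bibitem[Mi]{Mi} {\sc R. Michel}, Sur la rigidit\'e impos\'ee par la
longueur des g\'eod\'esiques, {\it Invent. Math.} {\bf 65} (1981),
71--83.

\bibitem[PU]{PU} {\sc L. Pestov and G. Uhlmann}, Two dimensional
compact simple Riemannian manifolds are boundary distance rigid,
{\it Ann. of Math.} {\bf 161} (2005).

\bibitem[SU]{SU} {\sc P. Stefanov and G. Uhlmann}, Local lens rigidity
with incomplete data for a class of non-simple Riemannian manifolds,
{\it J. Differential Geom.} {\bf 82} (2009), 383--409.

\bibitem[SUV]{SUV} {\sc P. Stefanov, G. Uhlmann and A. Vasy}, Local and
global boundary rigidity and the geodesic X-ray transform in the normal
gauge, {\it Ann. of Math.} {\bf 194} (2021); arXiv:1702.03638.

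\bibitem[V]{V} {\sc J. Vargo}, A proof of lens rigidity in the category
of analytic metrics, {\it Math. Res. Lett.} {\bf 16} (2009);
arXiv:0812.0827.

\bibitem[YZ]{YZ} {\sc Y. Yi and Y. Zhang}, Time separation and
scattering rigidity for analytic Lorentzian manifolds,
arXiv:2511.00832.

\end{thebibliography}
\end{document}
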